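\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathscr{C}^{\alpha}}
\newcommand{\Cl}{\mathscr{C}^{1+\alpha}}
\newcommand{\Rpv}{R^{\rm pv}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lyapunov Domains and Riesz Transforms]
{Characterizing Lyapunov Domains by Riesz Transforms: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 28A75, 31B10}
\keywords{Riesz transform, H\"older space, Lyapunov domain, Rellich identity}

\begin{abstract}
A theorem of D.~Mitrea, M.~Mitrea and J.~Verdera characterizes domains of class
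$\Cl$ by the H\"older continuity of the Riesz transforms of the function $1$ on
their boundaries, and by the boundedness on H\"older spaces of singular integrals
with kernels $P(x-y)/|x-y|^{n-1+l}$, where $P$ is an odd homogeneous polynomial of
degree $l$. We give a short proof of the complete theorem, based on a mollified
Rellich identity. It uses no $L^2$ theory of singular integrals, no Clifford
algebra, and no induction on $l$. It also shows that the uniform rectifiability
hypotheses in the theorem are redundant, and it replaces the bound $C^l2^{l^2}$
for the operator norms by $Cl^{(n+3)/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\R^n$, $n\geq2$. Much of the geometry of
$\partial\Omega$ can be read off from the singular integrals it carries. By the work
of G.~David and S.~Semmes \cite{DS} and of F.~Nazarov, X.~Tolsa and A.~Volberg
\cite{NTV}, an Ahlfors regular boundary is uniformly rectifiable (UR) exactly when
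its Riesz transforms are bounded on $L^2$. The counterpart of this on the H\"older
scale was found by D.~Mitrea, M.~Mitrea and J.~Verdera \cite{MMV}. Our aim is to
prove their theorem by elementary means.

Suppose that $\Sigma:=\partial\Omega$ is compact and Ahlfors regular, and put
\[
\sigma:=\mathcal H^{n-1}\lfloor\Sigma,\qquad \Omega_+:=\Omega,\qquad
\Omega_-:=\R^n\setminus\overline\Omega,\qquad K(z):=\frac{z}{\omega_{n-1}|z|^n},
\]
where $\omega_{n-1}$ is the area of $S^{n-1}$. We collect the $n$ Riesz transforms
into one vector. The distributional Riesz transform of $1$ is the functional
\begin{equation}\label{R1}
\langle R1,\psi\rangle:=\frac12\int_\Sigma\int_\Sigma
K(x-y)\big(\psi(x)-\psi(y)\big)\,d\sigma(y)\,d\sigma(x),\qquad\psi\in\Ca(\Sigma).
\end{equation}
The statement $R1=g$ means that $\langle R1,\psi\rangle=\int g\psi\,d\sigma$ for all
such $\psi$. Off the boundary we consider the field
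\begin{equation}\label{F}
F(z):=\int_\Sigma K(z-y)\,d\sigma(y),\qquad z\in\R^n\setminus\Sigma.
\end{equation}
More generally, with an odd kernel $k$, positively homogeneous of degree $1-n$, we
associate the operators
\begin{align}
\mathbb T_\pm f(z)&:=\int_\Sigma k(z-y)f(y)\,d\sigma(y),&&z\in\Omega_\pm,\label{Tpm}\\
Tf(x)&:=\lim_{\varepsilon\to0^+}\int_{|x-y|>\varepsilon}k(x-y)f(y)\,d\sigma(y),
&&x\in\Sigma.\label{T}
\end{align}
When $k=K$ we write $\Rpv$ for $T$. The result to be proved is
\cite[Theorem~1.1]{MMV}, in a slightly sharper form. The terminology is recalled
in \S\ref{S2}.

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, and let $\Omega\subset\R^n$ be an Ahlfors regular domain with
compact boundary $\Sigma=\partial\Omega=\partial(\overline\Omega)$ and outward unit
normal $\nu$. Call $k$ a polynomial kernel if $k(z)=P(z)/|z|^{n-1+l}$ with $P$ an odd
homogeneous polynomial of degree $l\geq1$. The following are equivalent.
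\begin{enumerate}
\item[(a)] $\Omega$ is a domain of class $\Cl$.
\item[(b)] $R1\in\Ca(\Sigma)$.
\item[(c)] $\Omega$ is a UR domain and, for every polynomial kernel, the limit
\eqref{T} exists $\sigma$-a.e.\ for each $f\in\Ca(\Sigma)$ and defines a bounded
operator on $\Ca(\Sigma)$.
\item[(d)] $\Omega$ is a UR domain and $F|_{\Omega_\pm}\in\Ca(\Omega_\pm)$ for both signs.
\item[(e)] $\Omega$ is a UR domain and, for every polynomial kernel, the operators
$\mathbb T_\pm:\Ca(\Sigma)\to\Ca(\Omega_\pm)$ are bounded.
\end{enumerate}
The equivalence persists if the UR requirement is deleted from {\rm(c)}, {\rm(d)}
and {\rm(e)}. When these conditions hold, the limit \eqref{T} exists at every point
of $\Sigma$, and
\begin{equation}\label{bound}
\|\mathbb T_\pm f\|_{\Ca(\overline{\Omega_\pm})}+\|Tf\|_{\Ca(\Sigma)}
\leq C\,l^{(n+3)/2}\|P\|_{L^2(S^{n-1})}\|f\|_{\Ca(\Sigma)},
\end{equation}
where $C$ depends only on $n$, $\alpha$, $\diam\Sigma$, $\|\nu\|_{\Ca(\Sigma)}$ and the
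upper Ahlfors regularity constant of $\Sigma$.
\end{theorem}

Since $l\leq2^l$, estimate \eqref{bound} implies the estimates of \cite{MMV}, which
have the factor $C^l2^{l^2}$. We obtain it from a statement about general kernels.
Write $N(k):=\max_{0\leq j\leq2}\sup_{S^{n-1}}|\nabla^jk|$.

\begin{theorem}\label{kernels}
Let $\Omega$ be a domain of class $\Cl$ with compact boundary, and let
$k\in\mathscr C^2(\R^n\setminus\{0\})$ be odd and positively homogeneous of degree $1-n$.
Then, for $f\in\Ca(\Sigma)$,
\[
\|\mathbb T_\pm f\|_{\Ca(\overline{\Omega_\pm})}\leq C\,N(k)\|f\|_{\Ca(\Sigma)},
\]
with $C$ depending only on $n$, $\alpha$, $\|\nu\|_{\Ca(\Sigma)}$ and $\sigma(\Sigma)$.
Moreover, $Tf$ exists and equals $\frac12(\mathbb T_+f+\mathbb T_-f)$ at every point of
$\Sigma$.
\end{theorem}

The proof of (b)$\,\Rightarrow\,$(a) in \cite{MMV} relies on the $T(1)$ theorem, on
Tolsa's results on principal values \cite{To08}, and on the identity
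$(\mathcal C^{\rm pv})^2=\frac14I$ for the Cauchy--Clifford operator on UR domains
\cite{HMT10}. The implication (a)$\,\Rightarrow\,$(e) is proved there by induction on
$l$, again with Clifford analysis. The recent extension to general moduli of
continuity by Mar\'in, Martell, D.~Mitrea and M.~Mitrea \cite{MMMM} follows the same
plan. On the other hand, the boundedness of $\mathbb T_\pm$ goes back to C.~Miranda
\cite{Mi}. His proof was simplified, and continuity in the kernel was established,
by Dalla Riva, Lanza de Cristoforis and Musolino \cite[Theorem~4.17]{DLM}; see also
the account in \cite{DLM2}. Theorem~\ref{kernels} is thus essentially known. We
include a short proof of classical type, which gives the required dependence of the
constant on $\Omega$.

The main simplification lies in passing from the Riesz transforms to the geometry.
For $a,b\in\R^n$ and $y\in\Sigma$ set
\begin{equation}\label{Lambda}
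\Lambda_y(a,b):=(b\cdot\nu(y))\,a+(a\cdot\nu(y))\,b-(a\cdot b)\,\nu(y).
\end{equation}
This is the boundary term in the polarized form of Rellich's identity \cite{Re}.
Suppose $\Omega$ is bounded and $R1=g\in\Ca(\Sigma)$. We apply that identity to
mollifications of $K(\cdot-z)$ and $F$, and obtain
\begin{equation}\label{key}
\big(\mathbf 1_\Omega(z)-\tfrac12\big)F(z)
=\int_\Sigma\Lambda_y\big(K(y-z),g(y)\big)\,d\sigma(y),\qquad z\notin\Sigma.
\end{equation}
A direct estimate then shows that $F$ is H\"older continuous on each side of $\Sigma$.
Since $F$ is a gradient with divergence $\sigma$, its jump across $\Sigma$ is $\nu$,
so $\nu$ is H\"older continuous as well. Everything takes place off the boundary or
at a positive scale, which is why no $L^2$ theory is needed.

Several ideas are borrowed. That $\nu$ should be recovered from $R1$ by a Cauchy-type
integral is the insight of \cite{MMV}; indeed $-\Lambda_y(a,b)$ is the vector part of
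the Clifford product $a\,\nu(y)\,b$. The estimate in Proposition~\ref{holder} is of
Plemelj--Privalov type. Lemma~\ref{weak} is a Cotlar-type inequality, similar to
\cite[Lemma~7.1]{JN}. Averaging over two opposite points to reach the principal value,
as in Lemma~\ref{pv}, is a device used by Tolsa \cite{To18}.
Proposition~\ref{graph} is a quantitative form of a theorem of Hofmann, M.~Mitrea and
Taylor \cite{HMT07}, proved through the hour-glass condition of \cite{ABMMZ}.
All of these steps are proved below. The only results we quote are the textbook facts
listed in \S\ref{S2} and Bernstein's inequality for trigonometric polynomials.

The paper is arranged as follows. Section~\ref{S2} contains the geometry, and
Section~\ref{S3} the estimates on Lyapunov domains. Section~\ref{S4} treats truncations
of the Riesz transforms. Formula \eqref{key} and its consequences occupy
Section~\ref{S5}, and the two theorems are proved in Section~\ref{S6}.

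\section{Preliminaries from Geometric Measure Theory}\label{S2}

The norm in $\Ca(U)$ is $\sup_U|u|+\sup_{x\neq y}|u(x)-u(y)|/|x-y|^\alpha$. Functions in
$\Ca(U)$ are tacitly extended by continuity to $\overline U$.

A nonempty, open, proper subset $\Omega$ of $\R^n$ is an {\tt Ahlfors regular domain} if
its measure theoretic boundary has full $\sigma$-measure in $\Sigma$ and, for some
constants $c_1,c_2>0$,
\begin{equation}\label{AR}
c_1r^{n-1}\leq\sigma(B(x,r))\leq c_2r^{n-1},\qquad x\in\Sigma,\quad0<r<\diam\Sigma.
\end{equation}
It is a {\tt UR domain} if, in addition, a fixed proportion of each set
$\Sigma\cap B(x,r)$ as in \eqref{AR} lies in the image of a ball of radius $r$ in
$\R^{n-1}$ under a map with uniformly bounded Lipschitz constant. An open set $\Omega$ is
{\tt of class} $\Cl$, or a {\tt Lyapunov domain}, if in a cylinder of fixed size about
each boundary point it coincides, after a rigid motion, with the region above the
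graph of a function in $\Cl(\R^{n-1})$. If such a domain has compact boundary, then
finitely many graphs suffice. It is therefore a UR domain with
$\partial\Omega=\partial(\overline\Omega)$ and $\nu\in\Ca(\Sigma)$.

From now on $\Omega$ satisfies the background hypotheses of Theorem~\ref{main}. Then
$\Omega_+$ and $\Omega_-$ both have boundary $\Sigma$, exactly one of them is bounded,
and $\Sigma$ is Lebesgue null. Interchanging $\Omega_+$ and $\Omega_-$ preserves the
hypotheses and changes the sign of $\nu$. We write $\rho(z):=\dist(z,\Sigma)$ and
$\chi:=\mathbf 1_\Omega$.

Covering $\Sigma$ by a dimensional number of balls of radius $\frac12\diam\Sigma$ gives
\begin{equation}\label{mass}
\sigma(\Sigma)\leq C_nc_2(\diam\Sigma)^{n-1}.
\end{equation}
Hence $\sigma(B(z,r))\leq Cr^{n-1}$ for all $z\in\R^n$ and $r>0$. Summing over dyadic
annuli, we get
\begin{align}
\int_{B(z,r)}|y-z|^{\beta+1-n}\,d\sigma(y)&\leq C_\beta\,r^\beta&&(\beta>0),\label{near}\\
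\int_\Sigma(r+|y-z|)^{\beta-n}\,d\sigma(y)&\leq C_\beta\,r^{\beta-1}&&(\beta<1).\label{far}
\end{align}

Fix a radial function $\eta\in\mathscr C_c^\infty(B(0,1))$ with $\eta\geq0$, $\eta(0)>0$
and $\int\eta=1$. Put $\eta_r:=r^{-n}\eta(\cdot/r)$, $\chi_r:=\eta_r*\chi$ and
$\sigma_r:=\eta_r*\sigma$. We shall use three standard facts
\cite[\S\S1.7, 5.7, 5.8, 5.11]{EG}.
\begin{itemize}
\item The set $\Omega$ has locally finite perimeter, $|\nu|=1$ $\sigma$-a.e., and the
Gauss--Green formula $\nabla\chi=-\nu\sigma$ holds in the sense of distributions.
\item For $\sigma$-a.e.\ $x$, the sets $(\Omega-x)/r$ converge in $L^1_{\rm loc}$, as
$r\to0$, to a half-space with the origin on its boundary. In particular,
\begin{equation}\label{half}
\chi_r(x)\to\tfrac12\quad\text{for $\sigma$-a.e. }x\in\Sigma.
\end{equation}
\item With respect to $\sigma$, almost every point is a Lebesgue point of $\nu$.
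\end{itemize}

In the rest of this section, and in \S\ref{S3}, we assume that $\nu$ agrees
$\sigma$-a.e.\ with a function in $\Ca(\Sigma)$, which we also call $\nu$. By \eqref{AR}
it has length one everywhere on $\Sigma$. Set $L:=\|\nu\|_{\Ca(\Sigma)}\geq1$ and define
$h\in(0,1)$ by $L(3h)^\alpha=\frac14$. In these two sections, constants depend only on
$n$, $\alpha$, $L$ and $\sigma(\Sigma)$. By {\tt coordinates centered at} $x_0\in\Sigma$
we mean orthonormal coordinates $y=(y',y_n)$ in which $x_0=0$ and $\nu(x_0)=-e_n$. In such
coordinates, $Q:=\{|y'|<h,\ |y_n|<h\}$.

\begin{proposition}\label{graph}
In coordinates centered at any point of $\Sigma$, there is a function $\varphi$ of class
$\Cl$ on $\{w\in\R^{n-1}:|w|<h\}$ such that
\[
\Omega_\pm\cap Q=\{y\in Q:\pm(y_n-\varphi(y'))>0\},\qquad\varphi(0)=0,\qquad
|\nabla\varphi(w)|\leq\min\{1,C|w|^\alpha\}.
\]
In particular, $\Omega$ is of class $\Cl$.
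\end{proposition}

\begin{proof}
We first show that, for $x\in\Sigma$ and $v\in\R^n$,
\begin{equation}\label{glass}
\pm\,v\cdot\nu(x)>L|v|^{1+\alpha}\quad\Longrightarrow\quad x+v\in\Omega_\mp.
\end{equation}
By symmetry it suffices to treat the upper sign. Then $v\cdot\nu>0$ on
$\Sigma\cap\overline{B(x,|v|)}$, hence on $\Sigma\cap B(x,|v|+2\delta)$ for some
$\delta>0$. For $r<\delta$ it follows that
\[
v\cdot\nabla\chi_r=-\eta_r*\big((v\cdot\nu)\sigma\big)\leq0\quad\text{in }B(x,|v|+\delta).
\]
Thus $\chi_r(z+v)\leq\chi_r(z)$ for $z\in B(x,\delta)$. If also $z\in\Omega_-$, letting
$r\to0$ shows that $z+v\notin\Omega$. Since $x\in\partial\Omega_-$ and $\Omega$ is open,
$x+v\notin\Omega$. The condition on $v$ is open, so a whole neighborhood of $x+v$ misses
$\Omega$. This proves \eqref{glass}, and consequently
\begin{equation}\label{flat}
|(y-x)\cdot\nu(x)|\leq L|y-x|^{1+\alpha},\qquad x,y\in\Sigma.
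\end{equation}

Now use centered coordinates, and note that $\diam Q<3h$. For $x,y\in\Sigma\cap Q$,
\[
|y_n-x_n|\leq|(y-x)\cdot\nu(x)|+|\nu(x)-\nu(0)|\,|y-x|\leq\tfrac12|y-x|,
\]
so $|y_n-x_n|\leq|y'-x'|$. By \eqref{glass} with $x=0$, we have $(w,\pm h)\in\Omega_\pm$
whenever $|w|<h$. The vertical segment joining these two points therefore meets $\Sigma$
exactly once, at a point $(w,\varphi(w))$. The part above that point lies in $\Omega_+$,
the part below lies in $\Omega_-$, and $\varphi$ is $1$-Lipschitz with $\varphi(0)=0$.

Write $\nu=(\nu',\nu_n)$. Since $|\nu_n|\geq\frac34$ on $\Sigma\cap Q$, inequality
\eqref{flat} shows that $\varphi$ is differentiable, with
$\nabla\varphi(w)=-(\nu'/\nu_n)(w,\varphi(w))$. This function is H\"older continuous of
order $\alpha$, with constant $C$, and vanishes at $0$. For the last assertion, multiply
$\varphi$ by a cutoff function equal to $1$ on $\{|w|\leq h/2\}$ and halve the radius of
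the cylinder.
\end{proof}

The next lemma is the classical Hardy--Littlewood criterion.

\begin{lemma}\label{HL}
Let $u\in\mathscr C^1(\Omega_+)$ satisfy $|\nabla u|\leq\rho^{\alpha-1}$, and suppose that
$|u|\leq1$ where $\rho\geq h/16$. Then $\|u\|_{\Ca(\Omega_+)}\leq C$. The same holds in
$\Omega_-$.
\end{lemma}

\begin{proof}
In centered coordinates, let $z\in\Omega_+\cap B(0,h/8)$ and $0<t\leq h/2$. The ball
$B(z+te_n,t/2)$ lies in $Q$ and above the $1$-Lipschitz graph of $\varphi$. Hence
\begin{equation}\label{lift}
\rho(z+te_n)\geq t/2,\qquad
|u(z+te_n)-u(z)|\leq\int_0^t(s/2)^{\alpha-1}\,ds\leq Ct^\alpha.
\end{equation}
If $\rho(z)<h/16$, center the coordinates at a point of $\Sigma$ nearest to $z$ and take
$t=h/2$. This shows that $|u|\leq C$ throughout $\Omega_+$.

It remains to consider $z,\tilde z\in\Omega_+$ with $d:=|z-\tilde z|<h/32$. If
$\rho(z)\geq h/16$, then $\rho\geq d$ on the segment from $z$ to $\tilde z$, so
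$|u(z)-u(\tilde z)|\leq d^\alpha$. Otherwise center the coordinates as before, and apply
\eqref{lift} to both points with $t=4d$. On the segment from $z+4de_n$ to
$\tilde z+4de_n$ we again have $\rho\geq d$, and so $|u(z)-u(\tilde z)|\leq Cd^\alpha$.
\end{proof}

\section{Estimates for Singular Integrals on Lyapunov Domains}\label{S3}

Let $k$ be as in Theorem~\ref{kernels} and let $f\in\Ca(\Sigma)$, normalized so that
$N(k)=\|f\|_{\Ca(\Sigma)}=1$. Put $u:=\mathbb T_\pm f$ in $\Omega_\pm$. In centered
coordinates, the measure $f\sigma$ is given on $\Sigma\cap Q$ by $b(w)\,dw$, where
$b(w):=f(w,\varphi(w))\sqrt{1+|\nabla\varphi(w)|^2}$. By Proposition~\ref{graph},
\begin{equation}\label{taylor}
|b(w)-f(0)|\leq C|w|^\alpha,\qquad|\varphi(w)|\leq\min\{|w|,C|w|^{1+\alpha}\}.
\end{equation}

\begin{lemma}\label{grad}
We have $|\nabla u|\leq C\rho^{\alpha-1}$ in $\R^n\setminus\Sigma$.
\end{lemma}

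\begin{proof}
The cancellation we need is
\begin{equation}\label{plane}
\int_{\R^{n-1}}(\nabla k)(w,t)\,dw=0,\qquad t\neq0.
\end{equation}
For the first $n-1$ components this is the fundamental theorem of calculus. For the last,
observe that $\int[k(w,t)-k(w,-t)]\,dw$ converges absolutely and, by homogeneity, does
not depend on $t>0$. Differentiating in $t$ gives
$\int[\partial_nk(w,t)+\partial_nk(w,-t)]\,dw=0$. The two terms have the same integral
because $\partial_nk$ is even, and \eqref{plane} follows.

Fix $z\notin\Sigma$ and write $\rho=\rho(z)$. If $\rho\geq h/2$, then
$|\nabla u(z)|\leq\sigma(\Sigma)\rho^{-n}\leq C\rho^{\alpha-1}$. Otherwise center the
coordinates at a point of $\Sigma$ nearest to $z$, so that $z=(0,t)$ with $|t|=\rho$. The
set $\Sigma\setminus Q$ contributes $O(1)$ to $\nabla u(z)$, and the integral in
\eqref{plane} over $|w|\geq h$ is also $O(1)$. Therefore
\[
\nabla u(z)=\int_{|w|<h}\Big[(\nabla k)\big(-w,t-\varphi(w)\big)\,b(w)
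-(\nabla k)(-w,t)\,f(0)\Big]\,dw+O(1).
\]
For $|s|\leq|w|$ we have $|(-w,t-s)|\geq\max\{|w|,\rho-|w|\}\geq(\rho+|w|)/3$. By
\eqref{taylor} and the mean value theorem, the integrand is thus at most
$C(\rho+|w|)^{\alpha-n}$ in size. The integral of this over $\R^{n-1}$ is
$C\rho^{\alpha-1}$.
\end{proof}

\begin{lemma}\label{pv}
For every $x\in\Sigma$, as $t\to0^+$,
\[
\tfrac12\big[u(x+t\nu(x))+u(x-t\nu(x))\big]
-\int_{|x-y|>t}k(x-y)f(y)\,d\sigma(y)\longrightarrow0.
\]
\end{lemma}

\begin{proof}
In coordinates centered at $x$, the expression equals
$t^{1-n}\int_\Sigma m(-y/t)f(y)\,d\sigma(y)$, where
\[
m(y):=\tfrac12\big[k(y+e_n)+k(y-e_n)\big]-k(y)\mathbf 1_{\{|y|>1\}}.
\]
The function $m$ is odd. It satisfies $|m(y)|\leq C(1+|y|)^{-n}$ for $|y|\geq2$, and also
on the cone $|y_n|\leq|y'|$, which stays away from $\pm e_n$. So $\Sigma\setminus Q$
contributes $O(t)$, while $\Sigma\cap Q$ contributes
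\[
\int_{|w|<h/t}m\big(-w,-\varphi(tw)/t\big)\,b(tw)\,dw.
\]
By \eqref{taylor} and dominated convergence, this tends to
$f(0)\int_{\R^{n-1}}m(-w,0)\,dw$, which is zero because $m$ is odd.
\end{proof}

\begin{lemma}\label{poly}
If $P$ is a homogeneous polynomial of degree $l\geq1$ and $k(z)=P(z)/|z|^{n-1+l}$, then
$N(k)\leq C_nl^{(n+3)/2}\|P\|_{L^2(S^{n-1})}$.
\end{lemma}

\begin{proof}
Bernstein's inequality states that $\|p'\|_\infty\leq l\|p\|_\infty$ for trigonometric
polynomials $p$ of degree at most $l$ \cite[Chapter~X]{Zy}. Let $M:=\max_{S^{n-1}}|P|$.
Applied on great circles, the inequality bounds the tangential derivatives of $P$ on
$S^{n-1}$ by $lM$. The radial derivative is $lP$, so $|\partial_jP|\leq2lM$ on $S^{n-1}$.
Repeating this for $\partial_jP$ gives $|\partial_i\partial_jP|\leq4l^2M$ there, whence
$N(k)\leq C_nl^2M$. Finally, $|P|\geq M/2$ on the cap of geodesic radius $1/(2l)$ about
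a maximum point of $|P|$. Thus $M\leq C_nl^{(n-1)/2}\|P\|_{L^2(S^{n-1})}$.
\end{proof}

\section{Truncations of the Riesz Transforms}\label{S4}

We now drop the assumption that $\nu$ is H\"older continuous. In this section and the
next, constants may depend on $\Omega$, $\alpha$ and the norms occurring in the
hypotheses, but never on points or radii.

The kernel $K$ is the gradient of the fundamental solution of the Laplacian. So
$K_r:=\eta_r*K$ is a smooth, odd, radial gradient field with $\dv K_r=\eta_r$. By the
divergence theorem, $K_r(z)=K(z)\int_{B(0,|z|)}\eta_r$. Together with scaling, this gives
\begin{equation}\label{Kr}
|K_r|\leq|K|,\qquad K_r(z)=K(z)\ \text{ for }|z|\geq r,\qquad
|\nabla K_r(z)|\leq C(r+|z|)^{-n}.
\end{equation}
The field $F=K*\sigma$ is locally integrable in $\R^n$. Its mollification
$F_r:=\eta_r*F=K_r*\sigma$ is a smooth gradient field, and by \eqref{Kr} and \eqref{far},
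\begin{equation}\label{Fr}
\dv F_r=\sigma_r,\qquad|\nabla F_r|\leq C/r,\qquad F_r(z)=F(z)\ \text{ if }\rho(z)\geq r.
\end{equation}

\begin{lemma}\label{weak}
If $R1=g\in L^\infty(\sigma)$, then $F_r\to g$ weak-$*$ in $L^\infty(\sigma)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\psi$ be Lipschitz. Since $K_r$ is odd,
\begin{equation}\label{diff}
\int_\Sigma(g-F_r)\psi\,d\sigma=\frac12\int_\Sigma\int_\Sigma
(K-K_r)(x-y)\big(\psi(x)-\psi(y)\big)\,d\sigma(y)\,d\sigma(x).
\end{equation}
By \eqref{Kr} and \eqref{near} with $\beta=1$, the inner integral is at most
$Cr\operatorname{Lip}(\psi)$ in size. So \eqref{diff} tends to $0$. Lipschitz functions
are dense in $L^1(\sigma)$, and it only remains to bound $F_r$ uniformly on $\Sigma$.

Fix $x_0\in\Sigma$ and $r<\diam\Sigma$, and take $\psi(y):=\max\{0,1-|y-x_0|/r\}$. The
inner integral in \eqref{diff} is now bounded by $C$, and it vanishes unless
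$x\in B(x_0,2r)$. Hence $|\int F_r\psi\,d\sigma|\leq Cr^{n-1}$. By \eqref{Fr},
$|F_r-F_r(x_0)|\leq C$ on the support of $\psi$, and by \eqref{AR},
$\int\psi\,d\sigma\geq r^{n-1}/C$. It follows that $|F_r(x_0)|\leq C$.
\end{proof}

\begin{lemma}\label{agree}
Suppose that $\Rpv f$ exists $\sigma$-a.e.\ for each $f\in\Ca(\Sigma)$ and defines a
bounded operator on $\Ca(\Sigma)$. Then $R1=\Rpv1$.
\end{lemma}

\begin{proof}
We identify $\Rpv f$ with its continuous representative. If $f$ vanishes near
$x\in\Sigma$, then $\Rpv f(x)=\int K(x-y)f(y)\,d\sigma(y)$, because both sides are
continuous near $x$ and agree almost everywhere there.

Let $x\in\Sigma$ and let $r$ be small. By \eqref{AR} there is $\tilde x\in\Sigma$ with
$3r\leq|x-\tilde x|\leq Cr$. Choose $0\leq\psi\leq1$, equal to $1$ on $B(x,r)$ and to $0$
outside $B(x,2r)$, with $\|\psi\|_{\Ca(\Sigma)}\leq Cr^{-\alpha}$. Then
$|\Rpv\psi(\tilde x)|\leq Cr^{1-n}\sigma(B(x,2r))\leq C$, and by hypothesis
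$|\Rpv\psi(x)-\Rpv\psi(\tilde x)|\leq Cr^{-\alpha}|x-\tilde x|^\alpha\leq C$. Hence
\[
G_r(x):=\int_{|x-y|>r}K(x-y)\,d\sigma(y)=\Rpv(1-\psi)(x)+O(1)
\]
is bounded uniformly in $x$ and $r$. For any $f\in\Ca(\Sigma)$, antisymmetry gives
\[
\int_\Sigma G_rf\,d\sigma=\frac12\iint_{|x-y|>r}K(x-y)\big(f(x)-f(y)\big)
\,d\sigma(y)\,d\sigma(x).
\]
Let $r\to0$ and use dominated convergence on both sides.
\end{proof}

\section{A Rellich Identity and the Regularity of the Normal}\label{S5}

Recall the form $\Lambda_y$ from \eqref{Lambda}. It is bilinear, and
$|\Lambda_y(a,b)|\leq3|a||b|$ for $\sigma$-a.e.\ $y$.

\begin{lemma}\label{rellich}
Suppose that $\Omega$ is bounded. Then, for all $b,z\in\R^n$ and $s>0$,
\begin{equation}\label{const}
\int_\Sigma\Lambda_y\big(K_s(y-z),b\big)\,d\sigma(y)=\chi_s(z)\,b.
\end{equation}
If moreover $R1=g\in L^\infty(\sigma)$, then \eqref{key} holds.
\end{lemma}

\begin{proof}
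Let $A$ and $B$ be smooth gradient fields in $\R^n$. Their Jacobian matrices are
symmetric, so
\[
\dv\big(A_jB+B_jA-(A\cdot B)e_j\big)=A_j\dv B+B_j\dv A,\qquad1\leq j\leq n.
\]
The Gauss--Green formula turns this into Rellich's identity
\begin{equation}\label{Rel}
\int_\Sigma\Lambda_y\big(A(y),B(y)\big)\,d\sigma(y)=\int_\Omega(A\dv B+B\dv A)\,dy.
\end{equation}
Take $A:=K_s(\cdot-z)$, so that $\dv A=\eta_s(\cdot-z)$. The choice $B\equiv b$ gives
\eqref{const}.

Next let $z\notin\Sigma$, fix $s<\rho(z)$, and choose $B:=F_r$. Now $A=K(\cdot-z)$ on
$\Sigma$, and $\chi$ is constant on the support of $\dv A$. By \eqref{Fr} and Fubini's
theorem, \eqref{Rel} becomes
\[
\int_\Sigma\Lambda_y\big(K(y-z),F_r(y)\big)\,d\sigma(y)
=\int_\Sigma\eta_r*(\chi A)\,d\sigma+\chi(z)\,(\eta_r*F_s)(z).
\]
Let $r\to0$. By Lemma~\ref{weak}, the left-hand side tends to the integral in
\eqref{key}. On $\Sigma$ we have $\eta_r*(\chi A)=\chi_rA+O(r)$. So by \eqref{half} and
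dominated convergence, the first term on the right tends to
$\frac12\int_\Sigma A\,d\sigma=-\frac12F(z)$. The second tends to
$\chi(z)F_s(z)=\chi(z)F(z)$.
\end{proof}

\begin{proposition}\label{holder}
If $R1=g\in\Ca(\Sigma)$, then $F|_{\Omega_\pm}\in\Ca(\Omega_\pm)$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\Omega$ is bounded. Extend each component of $g$ to
$\R^n$ with the same H\"older seminorm $H$, by McShane's formula
$g_j(z):=\inf_{x\in\Sigma}\{g_j(x)+H|z-x|^\alpha\}$. For $z\in\R^n$ put
\[
W(z):=\int_\Sigma\Lambda_y\big(K(y-z),g(y)-g(z)\big)\,d\sigma(y),
\]
and define $W_s$ in the same way with $K_s$ in place of $K$. By \eqref{near} and
\eqref{Kr}, these integrals converge absolutely and $|W-W_s|\leq Cs^\alpha$. If
$|z-\tilde z|=s$, then \eqref{const} gives
\begin{align*}
W_s(z)-W_s(\tilde z)&=\int_\Sigma\Lambda_y\big(K_s(y-z)-K_s(y-\tilde z),\,
g(y)-g(z)\big)\,d\sigma(y)\\
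&\qquad+\chi_s(\tilde z)\big(g(\tilde z)-g(z)\big).
\end{align*}
By \eqref{Kr}, the integrand is at most $Cs(s+|y-z|)^{\alpha-n}$ in size. By \eqref{far},
the whole right-hand side is therefore $O(s^\alpha)$. We conclude that
\[
|W(z)-W(\tilde z)|\leq C|z-\tilde z|^\alpha,\qquad z,\tilde z\in\R^n.
\]
For $z\notin\Sigma$, subtract from \eqref{key} the identity \eqref{const} with $b=g(z)$
and $s<\rho(z)$. The result is $W=(\chi-\frac12)F-\chi g$, that is,
\[
F=2(W+g)\ \text{ in }\Omega_+,\qquad F=-2W\ \text{ in }\Omega_-.
\]
Thus $F$ has finite H\"older seminorm on each side. It is also bounded, since it tends to
zero at infinity.
\end{proof}

\begin{proposition}\label{jump}
Suppose that $F_\pm:=F|_{\Omega_\pm}\in\Ca(\Omega_\pm)$. Then $\nu=F_--F_+$ at
$\sigma$-a.e.\ point of $\Sigma$.
\end{proposition}

\begin{proof}
Let $x\in\Sigma$ be a Lebesgue point of $\nu$ with $|\nu(x)|=1$, and put
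$J:=F_-(x)-F_+(x)$. Almost everywhere in $B(x,r)$ we have $F=F_-(x)-\chi J+O(r^\alpha)$.
Convolving with $\partial_i\eta_r$ and using $\nabla\chi=-\nu\sigma$, we find
\[
\partial_iF_r(x)=\big(\eta_r*(\nu_i\sigma)\big)(x)\,J+O(r^{\alpha-1})
=\sigma_r(x)\,\nu_i(x)\,J+o(1/r).
\]
By \eqref{AR}, $\sigma_r(x)\geq1/(Cr)$ for small $r$. Hence the matrices
$\nabla F_r(x)/\sigma_r(x)$ converge to $(\nu_i(x)J_j)_{i,j}$. They are symmetric and have
trace one, since $F_r$ is a gradient with divergence $\sigma_r$. The limit has the same
two properties. Symmetry gives $J=(J\cdot\nu(x))\,\nu(x)$, and the trace gives
$J\cdot\nu(x)=1$.
\end{proof}

\section{The Proofs of Theorem~\ref{main} and Theorem~\ref{kernels}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{kernels}]
Here $\nu\in\Ca(\Sigma)$, so \S\ref{S3} applies; normalize $k$ and $f$ as there. We have
$|u|\leq\sigma(\Sigma)\rho^{1-n}$ trivially, and $|\nabla u|\leq C\rho^{\alpha-1}$ by
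Lemma~\ref{grad}. Lemma~\ref{HL} then gives the H\"older estimate for $\mathbb T_\pm f$.
Since $x\mp t\nu(x)\in\Omega_\pm$ for $x\in\Sigma$ and small $t>0$, Lemma~\ref{pv} shows
that $Tf(x)$ exists and equals $\frac12(\mathbb T_+f(x)+\mathbb T_-f(x))$.
\end{proof}

We turn to Theorem~\ref{main}. Denote by (c$'$), (d$'$), (e$'$) the statements (c), (d),
(e) with the UR requirement deleted. Each unprimed statement implies its primed version.
The components of $K$ are polynomial kernels, so (e)$\,\Rightarrow\,$(d) and
(e$'$)$\,\Rightarrow\,$(d$'$). The following implications therefore complete the proof.

\begin{proof}[Proof of {\rm(a)}$\,\Rightarrow\,${\rm(c)}, {\rm(e)} and \eqref{bound}]
As noted in \S\ref{S2}, $\Omega$ is a UR domain. The remaining assertions follow from
Theorem~\ref{kernels} and Lemma~\ref{poly}. The constant has the stated dependence by
\eqref{mass}.
\end{proof}

\begin{proof}[Proof of {\rm(c$'$)}$\,\Rightarrow\,${\rm(b)}$\,\Rightarrow\,${\rm(d$'$)}]
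Under (c$'$), Lemma~\ref{agree} gives $R1=\Rpv1\in\Ca(\Sigma)$. The second implication is
Proposition~\ref{holder}.
\end{proof}

\begin{proof}[Proof of {\rm(d$'$)}$\,\Rightarrow\,${\rm(a)}]
By Proposition~\ref{jump}, $\nu$ agrees $\sigma$-a.e.\ with the function
$F_--F_+\in\Ca(\Sigma)$. By Proposition~\ref{graph}, $\Omega$ is of class $\Cl$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMMZ} R.~Alvarado, D.~Brigham, V.~Maz'ya, M.~Mitrea and E.~Ziad\'e,
\emph{On the regularity of domains satisfying a uniform hour-glass condition and a sharp
version of the Hopf--Oleinik boundary point principle}, J. Math. Sci. 176 (2011), 281--360.

\bibitem{DLM} M.~Dalla Riva, M.~Lanza de Cristoforis and P.~Musolino,
\emph{Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach},
Springer, 2021.

\bibitem{DLM2} M.~Dalla Riva, M.~Lanza de Cristoforis and P.~Musolino,
\emph{Regularity properties of certain convolution operators in H\"older spaces},
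arXiv:2501.18342.

\bibitem{DS} G.~David and S.~Semmes, \emph{Singular Integrals and Rectifiable Sets in
$\R^n$}, Ast\'erisque 193, 1991.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of
Functions}, CRC Press, 1992.

\bibitem{HMT07} S.~Hofmann, M.~Mitrea and M.~Taylor, \emph{Geometric and transformational
properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite
perimeter domains}, J. Geom. Anal. 17 (2007), 593--647.

\bibitem{HMT10} S.~Hofmann, M.~Mitrea and M.~Taylor, \emph{Singular integrals and elliptic
boundary problems on regular Semmes--Kenig--Toro domains}, Int. Math. Res. Not. (2010),
2567--2865.

\bibitem{JN} B.~Jaye and F.~Nazarov, \emph{Reflectionless measures for
Calder\'on--Zygmund operators I}, arXiv:1409.8556.

\bibitem{MMMM} J.~J.~Mar\'in, J.~M.~Martell, D.~Mitrea and M.~Mitrea,
\emph{Characterizations of Lyapunov domains in terms of Riesz transforms and the
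Plemelj--Privalov theorem}, arXiv:2604.19143.

\bibitem{Mi} C.~Miranda, \emph{Sulle propriet\`a di regolarit\`a di certe trasformazioni
integrali}, Atti Accad. Naz. Lincei Mem. Cl. Sci. Fis. Mat. Natur. Sez. I (8) 7 (1965),
303--336.

\bibitem{MMV} D.~Mitrea, M.~Mitrea and J.~Verdera, \emph{Characterizing regularity of
domains via the Riesz transforms on their boundaries}, Anal. PDE 9 (2016), 955--1018;
arXiv:1410.2444.

\bibitem{NTV} F.~Nazarov, X.~Tolsa and A.~Volberg, \emph{On the uniform rectifiability of
AD-regular measures with bounded Riesz transform operator: the case of codimension 1},
Acta Math. 213 (2014), 237--321.

\bibitem{Re} F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch
ein Randintegral}, Math. Z. 46 (1940), 635--636.

\bibitem{To08} X.~Tolsa, \emph{Principal values for Riesz transforms and rectifiability},
J. Funct. Anal. 254 (2008), 1811--1863.

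\bibitem{To18} X.~Tolsa, \emph{Jump formulas for singular integrals and layer potentials
on rectifiable sets}, arXiv:1811.07837.

\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, 2nd ed., Vol.~II, Cambridge
University Press, 1959.

\end{thebibliography}

\end{document}
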